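\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Th}{\operatorname{Th}}

\begin{document}

\title{Cobordism groups of admissible maps into Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map from a compact $n$-manifold to $\R^k$ is called admissible if it is a submersion along the boundary. For $k=1$, Wrazidlo proved that the cobordism group of such maps, the cusp cobordism group of Morse functions, is $\Z/2$ for even $n$ and $\Z$ for odd $n$. We extend this theorem to all $n>k\geq 1$ by identifying the oriented and unoriented groups with homotopy groups of a relative Thom spectrum. We determine their ranks, and compute them for maps into the plane. For all $n>k\geq1$ we also determine the finer groups in which the map and its restriction to the boundary may only have folds: the immersed fold loci give a complete and independent system of invariants. As a consequence, we obtain the exact minimal numbers of interior and boundary cusps in a cobordism between two given Morse functions.
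\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wells \cite{wel} on immersions, cobordism problems for maps with restricted singularities have been treated by combining the Pontrjagin--Thom construction with an $h$-principle; see Sadykov \cite{sad1} for a general theory on closed manifolds. Ikegami \cite{ike} computed the fold cobordism groups of Morse functions on closed manifolds. For fold maps of closed manifolds into higher dimensional targets, Kalm\'ar \cite{kal1} introduced invariants given by the immersed fold loci, and Kalm\'ar \cite{kal2} and Sadykov \cite{sad2} proved splitting theorems for the cobordism groups.

For manifolds with boundary, Saeki and Yamamoto \cite{sy1,sy2} introduced admissible cobordism, and found that Morse functions on unoriented surfaces form a group of order two. Wrazidlo \cite{wra} proved that in dimension $n\geq 2$ the resulting \emph{cusp cobordism group} is $\Z/2$ for even $n$ and $\Z$ for odd $n$, with or without orientations. Cusp-free versions were studied for surfaces by Yamamoto \cite{yam}. The reports \cite{wra2,wra3} discuss further cobordism groups of Morse functions on manifolds with boundary, and an approach to them by cutting and pasting. All of these works deal with one-dimensional targets.

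In this paper, the target is $\R^k$ for any $k<n$. Theorem \ref{thm C} describes the admissible cobordism groups, and its case $k=1$ recovers Wrazidlo's groups. Already for $k=2$ the answer depends on orientations and on $n$ modulo $4$. Theorem \ref{thm F}, whose proof takes most of the work, classifies admissible fold maps up to fold cobordism. Theorem \ref{thm cusps} returns to $k=1$ and turns the main theorem of \cite{wra} into a sharp quantitative statement. Our proofs do not use the results of \cite{wra}.

Several ideas come from elsewhere. Cutting a manifold down to a neighborhood of the singular set is in the spirit of Koschorke's singularity method \cite{kos}. The passage from epimorphisms $TV\oplus\R\to\R^p$ to fold maps is due to Ando \cite{ando1}. Our fold invariants are adapted from Kalm\'ar's, and his classification of framed fold maps of closed manifolds \cite{kal2} is the closest predecessor of our treatment of the boundary.

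Section \ref{statement} contains the statements, and Section \ref{prelim} the background on fold maps. Section \ref{extensions} proves the extension result on which Theorem \ref{thm F} rests. The three theorems are proved in Sections \ref{proof C}, \ref{proof F} and \ref{proof cusps}.

Manifolds and maps between them are smooth, and $S(f)$ is the singular set of $f$. The symbol $\R^p$ also denotes a trivial bundle. ``Near $A$'' means on a neighborhood of $A$, and a homotopy ``rel $A$'' is stationary near $A$.

\section{Statement of main results}\label{statement}

Fix $n>k\geq1$ and put $d=n-k$. Let $G$ be $O$ or $SO$. If $G=SO$, then source manifolds and their cobordisms are oriented. A singular point of a map is a \emph{fold} if the cokernel of the differential is a line, and the Hessian, a symmetric form on the kernel with values in this line, is non-degenerate. A \emph{fold map} has no other singular points.

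\begin{definition}\label{def cobordism}
A map $f\colon M^n\to\R^k$ on a compact manifold possibly with boundary is \emph{admissible} if $df$ is onto at all points of $\partial M$. An \emph{admissible cobordism} from $f_0$ to $f_1$ consists of a compact manifold $W$ with $\partial W=M_0\cup V\cup -M_1$, with corners along $\partial V=\partial M_0\sqcup\partial M_1$, and a map $F\colon W\to\R^k\times\R$ such that
\begin{enumerate}[(i)]
\item $F=f_i\times\id$ on collars $M_0\times[0,\varepsilon)$ and $M_1\times(1-\varepsilon,1]$, and
\item $dF$ is onto at all points of $V$.
\end{enumerate}
The cobordism classes form the group $\mathcal C^G_{n,k}$. If we require in addition that $f$, $f|_{\partial M}$, $F$ and $F|_V$ are fold maps, then we speak of \emph{admissible fold maps} and \emph{fold cobordisms}, and obtain the group $\mathcal F^G_{n,k}$.
\end{definition}

Addition is disjoint union. Inverses are obtained by bending the target of the cylinder $f\times\id$ into a U shape. By stretching the collars one can make $F$ take values in $\R^k\times[0,1]$; see \cite[Remark 2.2]{wra}. Admissibility is an open condition, so by relative jet transversality $\mathcal C^G_{n,k}$ does not change if all maps and their boundary restrictions are required to be Thom--Boardman generic. For $k=1$ the generic objects are called \emph{Morse functions}, and the generic cobordisms, for which $F$ and $F|_V$ have only folds and cusps, are called \emph{cusp cobordisms}. Thus $\mathcal C^G_{n,1}$ is the cusp cobordism group of \cite{wra}.

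Let $MT(d)$ be the Thom spectrum of the virtual bundle $\R^d-\gamma_d$ over $BG(d)$, where $\gamma_d$ is the universal bundle. The colimit over $d$ is the Thom spectrum $MG$. Let $P(t)$ be the number of partitions of $t$, and $P_r(t)$ the number of those with all parts $\leq r$. Both are zero unless $t$ is a non-negative integer.

\begin{theorem}\label{thm C}
For all $n>k\geq1$ there is an isomorphism
\[
\mathcal C^G_{n,k}\cong\pi_n\bigl(MG/MT(d)\bigr).
\]
These groups are finitely generated, and have the following properties.
\begin{enumerate}[(a)]
\item Put $r=\lfloor d/2\rfloor$. The rank of $\mathcal C^O_{n,k}$ is $P_r(\frac{k-1}4)$ for even $d$, and $0$ for odd $d$. The rank of $\mathcal C^{SO}_{n,k}$ exceeds it by $P(\frac n4)-P_r(\frac n4)$.
\item For $k=1$, $n\geq2$, and for $k=2$, $n\geq3$, the groups are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
n \bmod 4&0&1&2&3\\ \hline
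\mathcal C^{O}_{n,1},\ \mathcal C^{SO}_{n,1}&\Z/2&\Z&\Z/2&\Z\\
\mathcal C^{O}_{n,2}&(\Z/2)^2&\Z/2&(\Z/2)^2&\Z/2\\
\mathcal C^{SO}_{n,2}&\Z/4&0&(\Z/2)^2&\Z/2
\end{array}
\]
\end{enumerate}
\end{theorem}

Next we define the invariants of an admissible fold map $f$. Its interior singular set gives a \emph{fold datum} $(S,j,K,q)$. This consists of a closed $(k-1)$-manifold $S=S(f)$, an immersion $j=f|_S$ into $\R^k$ with normal line bundle $L$, a bundle $K=\ker df|_S$ of rank $d+1$, and a non-degenerate $L$-valued form $q$ on $K$, the Hessian. If $G=SO$, the total space of $K$ is oriented. For $0\leq\lambda\leq (d+1)/2$, let $Q_\lambda$ be the standard quadratic form of index $\lambda$ on $\R^{d+1}$, and put
\[
\Gamma_\lambda=\{(A,\epsilon)\in O(d+1)\times\{\pm1\}: Q_\lambda\circ A=\epsilon Q_\lambda,\ \text{and } \det A=\epsilon\text{ if }G=SO\}.
\]
Let $L_\lambda\to B\Gamma_\lambda$ be the line bundle defined by $\epsilon$. On each component of $S$, the structure group of $(K,L,q)$ reduces to its maximal compact subgroup, which is some $\Gamma_\lambda$. By the Pontrjagin--Thom construction for immersions \cite{wel}, the cobordism group of fold data is therefore $\bigoplus_\lambda\pi^s_k(\Th L_\lambda)$. Let $\alpha(f)$ be the class of the datum of $f$.

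Along $S(f|_{\partial M})$, the image under $df$ of an inward vector trivializes the cokernel of $d(f|_{\partial M})$. Hence this immersed hypersurface of $\R^k$ is stably framed. Moreover, the Hessian of $f|_{\partial M}$ becomes a real form on the rank $d$ bundle $\ker df$, which is oriented if $G=SO$. We call its index $\lambda\in\{0,\dots,d\}$ the \emph{index} of the boundary fold. The boundary folds of index $\lambda$ define a framed bordism class
\[
\beta_\lambda(f)\in\pi^s_{k-1}\bigl((B\Delta_{\lambda})_+\bigr),\qquad \Delta_\lambda=G(d)\cap\bigl(O(\lambda)\times O(d-\lambda)\bigr).
\]
The same constructions apply to a fold cobordism, so $\alpha$ and $\beta_\lambda$ are homomorphisms on $\mathcal F^G_{n,k}$. Note that $\beta_0$ is omitted in the next statement.

\begin{theorem}\label{thm F}
For all $n>k\geq1$, the map $(\alpha,\beta_1,\dots,\beta_d)$ is an isomorphism
\[
\mathcal F^G_{n,k}\xrightarrow{\ \cong\ }\bigoplus_{\lambda=0}^{\lfloor (d+1)/2\rfloor}\pi_k^s(\Th L_\lambda)\ \oplus\ \bigoplus_{\lambda=1}^{d}\pi^s_{k-1}\bigl((B\Delta_{\lambda})_+\bigr).
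\]
\end{theorem}

Finally, let $f\colon M^n\to\R$ be a Morse function with $c_\lambda$ interior critical points of index $\lambda$. Let $b^\pm_\lambda$ be the number of critical points of $f|_{\partial M}$ of Morse index $\lambda$ at which the inward derivative of $f$ has sign $\pm$. Then $\beta_\lambda(f)=b^+_\lambda-b^-_{n-1-\lambda}\in\Z$. Put $I(f)=\sum(-1)^\lambda c_\lambda$ and $\chi_+[f]=\sum(-1)^\lambda b_\lambda^+$. The Morse equality for manifolds with boundary \cite{ms} reads
\begin{equation}\label{morse}
I(f)=\chi(M)-\chi_+[f],
\end{equation}
so $I(f)$ is the invariant of \cite{wra}. Let $\bar I(f)$ be $I(f)\in\Z$ for odd $n$, and its class in $\Z/2$ for even $n$. We set
\begin{align*}
x_j(f)&=\sum_{\lambda=0}^j(-1)^{j-\lambda}(c_\lambda-c_{n-\lambda}),&&0\leq j<\lfloor n/2\rfloor,\\
y_j(f)&=\sum_{\lambda=0}^j(-1)^{j-\lambda}(b^+_\lambda-b^-_{n-1-\lambda}),&&0\leq j<n-1.
\end{align*}

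\begin{theorem}\label{thm cusps}
Let $n\geq2$. In both the oriented and the unoriented setting, Morse functions $f_0,f_1$ are cusp cobordant if and only if $\bar I(f_0)=\bar I(f_1)$. In this case, every cusp cobordism $F$ between them satisfies
\begin{align*}
\#\{\text{cusps of }F\}&\geq\sum_j|x_j(f_0)-x_j(f_1)|,\\
\#\{\text{cusps of }F|_V\}&\geq\sum_j|y_j(f_0)-y_j(f_1)|,
\end{align*}
and there is one for which both inequalities are equalities. Moreover, $(\bar I,x,y)$ is an isomorphism $\mathcal F^G_{n,1}\cong\mathcal C^G_{n,1}\oplus\Z^{\lfloor n/2\rfloor}\oplus\Z^{n-1}$.
\end{theorem}

\begin{remark}[Morse functions]
The criterion $\bar I(f_0)=\bar I(f_1)$ is the main theorem of \cite{wra}. In view of \cite{yam,wra2,wra3}, we claim no priority for the isomorphism type of $\mathcal F^G_{n,1}$. To illustrate the cusp count, take the generator of $\mathcal C^G_{2,1}$ on the disk with $c_2=b_0^+=b_1^+=1$ and no other critical points. An optimal nullcobordism of two copies of it has two interior cusps and two boundary cusps.
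\end{remark}

\begin{remark}[explicit values]
For $2\lambda\leq d$ the bundle $L_\lambda$ is trivial, so that $\pi_k^s(\Th L_\lambda)=\pi^s_{k-1}((B\Gamma_\lambda)_+)$. Since $\pi_1^s(B\Gamma_+)=\Z/2\oplus(\pi_0\Gamma)^{\mathrm{ab}}$, we get for example $\mathcal F^{SO}_{n,2}\cong(\Z/2)^{3d}$ and $\mathcal F^{O}_{n,2}\cong(\Z/2)^{9d/2+1}$ for even $n$. In general, $\mathcal F^G_{n,k}$ contains the stable stem $\pi^s_{k-1}$ as a direct summand, and $\mathcal C^{SO}_{k+1,k}\cong\pi_{k+1}(MSO/S^0)$ surjects onto $\pi_k^s$. Thus stable homotopy groups cannot be avoided in an answer valid for all $k$.
\end{remark}

\section{Preliminaries on fold maps}\label{prelim}

\subsection{Flexibility theorems}
We quote the $h$-principles that we use. Homotopies of bundle monomorphisms or epimorphisms are always through maps of the same kind.

\begin{theorem}[Hirsch \cite{hir}; Phillips \cite{phi} and Gromov, see {\cite[\S7.2]{em}}]\label{hirsch}
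Let $V$ be a compact manifold.
\begin{enumerate}[(a)]
\item If $\dim V<p$, then a monomorphism $TV\to\R^p$ that equals $dh$ near $\partial V$ is homotopic rel $\partial V$ to the differential of an immersion that equals $h$ near $\partial V$.
\item An epimorphism $T(V\times\R)\to\R^p$ that equals $dh$ near $\partial V\times0$ is, near $V\times0$, homotopic rel $\partial V\times 0$ to the differential of a submersion that equals $h$ near $\partial V\times0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ando {\cite{ando1}, \cite[Theorem 0.1]{ando2}}]\label{ando}
Let $N$ be a manifold without boundary, $\dim N\geq p\geq2$, and let $C\subset N$ be closed. Let $\Omega\subset J^2(N,\R^p)$ consist of the regular jets and the fold jets. Every section of $\Omega$ that is the $2$-jet of a map near $C$ is homotopic in $\Omega$, rel $C$, to the $2$-jet of a fold map.
\end{theorem}

A \emph{double fold} of a map $g$ into $\R^p$ is an open set on which $g$ is equivalent to
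\[
S^{p-1}\times\R\times\R^l\to S^{p-1}\times\R,\qquad (y,z,x)\mapsto(y,u)=\bigl(y,z^3-3z+Q(x)\bigr),
\]
near the annulus $S^{p-1}\times[-1,1]\times0$, where $Q$ is a non-degenerate quadratic form. Replacing the entry $3z^2-3$ of the Jacobian matrix by a positive function near the annulus gives an epimorphism, the \emph{regularized differential} $\mathcal R(dg)$.

\begin{theorem}[Eliashberg--Galatius--Mishachev {\cite[\S2.2]{egm}}]\label{egm}
Let $N$ be a manifold without boundary, $\dim N>p\geq2$, and let $C\subset N$ be closed with relatively compact complement. Let $A\colon TN\to\R^p$ be an epimorphism that equals $dh$ near $C$. Then there is a map $g\colon N\to\R^p$, equal to $h$ near $C$, which is a submersion apart from finitely many disjoint small double folds in $N\setminus C$, and for which $\mathcal R(dg)$ is homotopic to $A$ rel $C$. Each fold sphere of $g$ is embedded by $g$ as the boundary of a ball in $\R^p$.
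\end{theorem}

The kernel bundle and the Hessian along such a sphere are trivial, so they extend over the ball. Hence these double folds contribute nothing to $\alpha$ or $\beta_\lambda$.

We will also use the covering homotopy property in the following form. A homotopy of monomorphisms into a bundle, or of epimorphisms out of it, is induced by a homotopy of automorphisms of that bundle starting at the identity. If the latter is given over a closed submanifold, it extends over the whole base.

\subsection{Interior folds}
The \emph{model} of a fold datum $(S,j,K,q)$ is the map
\[
D(K)\to\R^k,\qquad (z,x)\mapsto j(z)+\tfrac12q_z(x,x),
\]
on a small disk bundle, where $L_z\subset\R^k$ is the line normal to $j$ at $z$. It is admissible, and it is a fold map with the given datum. Its boundary restriction need not be a fold map.

\begin{lemma}\label{excision}
An admissible fold map $f\colon M\to\R^k$ with $\alpha(f)=0$ has an admissible nullcobordism $F$ which is a fold map. Nothing is claimed about $F|_V$.
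\end{lemma}

\begin{proof}
The map $L\to\R^k$, $(z,l)\mapsto j(z)+l$, is a local diffeomorphism near the zero section. So $f$ lifts near $S=S(f)$ to a map $\tilde f$ into $L$. The composition of $\tilde f$ with $L\to S$ is a retraction onto $S$ with fibers tangent to $K$. On each fiber, $\tilde f$ has a non-degenerate critical point at $S$. The fiberwise Morse lemma identifies $f$ with its model on a tubular neighborhood $D(K)$ of $S$.

Extend $f$ without new singular points to $\tilde M$, the union of $M$ and an open external collar. Choose proper functions $\rho_0,\rho_1$ on $\tilde M$ with regular value $0$, such that $\{\rho_0\leq0\}=M$ and $\{\rho_1\leq0\}=D(K)$. Interpolate convexly, stationary near the ends, and perturb slightly. This gives a function $\rho$ on $\tilde M\times[0,1]$ that has $0$ as a regular value and is negative on $S\times[0,1]$. Then $f\times\id$ on $\{\rho\leq0\}$ is an admissible cobordism from $f$ to its model, and is a fold map. Glue to it the model of a nullcobordism of the fold datum, taking the same small radius for both disk bundles.
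\end{proof}

\subsection{Framed fold maps}
Let $V$ have dimension $m=p+d-1$. Following the terminology of \cite{kal2}, a \emph{framed fold map} is a pair of maps $g,v\colon V\to\R^p$ such that $g$ is a fold map and
\[
(dg,v)\colon TV\oplus\R\to\R^p,\qquad(a,\tau)\mapsto dg(a)+\tau v,
\]
is an epimorphism. We regard the Hessian $q$ of $g$ as a real form by means of $v$, which defines the index of a fold. Let $\xi=\ker(dg,v)$, and let $dt\colon TV\oplus\R\to\R$ be the projection. The section $s=dt|_\xi$ of $\xi^*$ vanishes exactly on $S(g)$, where $\xi=\ker dg$. Differentiating $dg(b)+\tau v=0$ for a local section $(b,\tau)$ of $\xi$ gives
\begin{equation}\label{derivative}
\nabla_as=-q(a,\cdot)\qquad\text{for }a\in\ker dg|_{S(g)}.
\end{equation}

Now let $V$ be compact. Let $\Phi\colon TV\oplus\R\to\R^p$ be any epimorphism, with kernel $\xi$, which near $\partial V$ comes from a framed fold map $(g_0,v_0)$. A \emph{formal fold} $(Z,\iota,q)$ for $\Phi$ consists of
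\begin{itemize}
\item a compact neat $(p-1)$-dimensional submanifold $Z\subset V$,
\item a monomorphism $\iota\colon\xi|_Z\to TV|_Z$ onto a complement of $TZ$, and
\item a non-degenerate form $q$ on $\xi|_Z$.
\end{itemize}
Near $\partial V$ we require that $Z$ is a union of components of $S(g_0)$, that $\iota$ is the inclusion, and that $q$ is the Hessian.

\begin{lemma}\label{local}
Given a formal fold $(Z,\iota,q)$, there is an automorphism $R$ of $TV\oplus\R$, homotopic to the identity rel $\partial V$, with the following properties. We have $R|_\xi=\iota$ over $Z$. Near $Z\cup\partial V$ we have $\Phi R^{-1}=(dg,v)$ for a framed fold map $(g,v)$ that equals $(g_0,v_0)$ near $\partial V$. Near $Z$, the map $g$ has singular set $Z$, kernel $\iota\xi$ and Hessian $q$.
\end{lemma}

\begin{proof}
The space of monomorphisms $\R^d\to\R^{m+1}$ is $(p-1)$-connected, and $\dim Z=p-1$. So over $Z$ the inclusion $\xi\to TV\oplus\R$ is homotopic to $\iota$ rel $\partial Z$. Covering this homotopy by automorphisms, we may assume that $\iota$ is the inclusion.

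Then $\Phi$ restricts to an isomorphism $TZ\oplus\R\to\R^p$. By Theorem \ref{hirsch}(a), this is homotopic rel $\partial Z$ to $(dj,v)$, for an immersion $j$ and a transverse vector field $v$. Cover this homotopy by automorphisms that are the identity on $\xi|_Z$.

On a tubular neighborhood of $Z$ with fibers tangent to $\xi$, put
\[
g(z,x)=j(z)+\tfrac12q_z(x,x)v(z),\qquad v(z,x)=v(z).
\]
Near $\partial Z$, the maps $g$ and $g_0$ have the same $1$-jet and the same Hessian along $Z$. Patching $(g,v)$ with $(g_0,v_0)$ by a cutoff function preserves these data, and hence gives a framed fold map with singular set $Z$ near $Z$. Finally, $\Phi=(dg,v)$ along $Z$. A small homotopy, stationary over $Z$ and near $\partial V$, makes them equal near $Z$.
\end{proof}

On components of $Z$ where $\iota$ is already the inclusion, we omit the first homotopy. There the framing $(dj,v)$ is homotopic to $\Phi|_{TZ\oplus\R}$.

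\subsection{Creation of cusps}\label{births}
Let $k=1$. The standard birth of two interior critical points of indices $j,j+1$, where $0\leq j\leq n-1$, is a cusp cobordism with one interior cusp and no boundary cusp.

There is a similar move at the boundary. Near a regular point of $f|_{\partial M}$, and for either sign, choose coordinates $(x,y)\in\R^{n-1}\times\R$ with $f=y+\mathrm{const}$ and $M=\{\pm(y-x_1)\geq0\}$. Let $\varphi_t$ be a $C^0$-small, compactly supported deformation of $\varphi_0=x_1$ with a single birth. The domains $\{\pm(y-\varphi_t(x))\geq0\}$ form a cusp cobordism with one boundary cusp and no interior cusp. It increases $b_j^\pm$ and $b_{j+1}^\pm$ by one, for any prescribed $0\leq j\leq n-2$.

\section{Admissible extensions}\label{extensions}

Let $p\geq2$, and let $W$ be a compact $(p+d)$-manifold with $\partial W=M\cup V$ and corners along $\partial M=\partial V$. We allow $M=\emptyset$. An inward collar coordinate $t$ identifies $TW|_V$ with $TV\oplus\R$.

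\begin{proposition}\label{realization}
Suppose that we are given
\begin{enumerate}[(i)]
\item a compact set $\Sigma\subset W\setminus V$ and a fold map $F_0$ into $\R^p$, defined near $M\cup\Sigma$, such that $S(F_0)=\Sigma$, and $F_0=f\times\id$ near $M$ for an admissible fold map $f$;
\item an epimorphism $\Phi\colon T(W\setminus\Sigma)\to\R^p$ that equals $dF_0$ near $M\cup\Sigma$;
\item a formal fold $(Y,\iota,q)$ for $\Phi|_V$ such that, near $\partial V$, the set $Y$ consists of all folds of $F_0|_V$ of positive index.
\end{enumerate}
Then, after attaching trivial handles to $W$ along the interior of $V$, there is a fold map $F\colon W\to\R^p$ which equals $F_0$ near $M\cup\Sigma$, is a submersion along $V$, and restricts to a fold map on $V$.

If $M=\emptyset$ and $\iota$ is an inclusion, then $\alpha(F)$ is the class of the fold datum of $F_0$. In this case $\beta_\lambda(F)$, for $\lambda\geq1$, is the class of the index $\lambda$ part of $(Y,\xi|_Y,q)$, framed by $\Phi|_{TY\oplus\R}$.
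\end{proposition}

\begin{proof}
In Steps 1 to 4 we deform $\Phi|_V$ rel $\partial V$ to $(dg,v)$ for a framed fold map $(g,v)$ that equals $(F_0|_V,\partial_tF_0)$ near $\partial V$. Its folds will be those that Lemma \ref{local} provides along $Y$, folds of index $0$, and double folds from Theorem \ref{egm}. Each deformation of $\Phi|_V$ is extended over a collar of $V$. Put $m=\dim V=p+d-1$.

\textit{Step 1. The case $d=1$.}
By Lemma \ref{local} we may assume that $\Phi|_V=(A,v)$ comes from a framed fold map $(g,v)$ near $C=Y\cup\partial V$. Where $A$ is not onto, its kernel is a line and $v$ spans its cokernel. Choose a Riemannian metric on $V$. Patch the second derivative of $g$ near $C$ with $\langle\cdot,\cdot\rangle v$ away from $C$, to obtain an $\R^p$-valued symmetric form $B$ on $TV$. The folds of $g$ outside $Y$ have index $0$. Hence the following holds at each singular point of $A$ outside $Y$:
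\begin{equation}\label{positive}
B(a,a)\text{ is a positive multiple of }v\text{ in }\operatorname{coker}A,\text{ for }0\neq a\in\ker A.
\end{equation}
Thus $(A,B)$, together with any extension of $g$, is a section of $\Omega$. Theorem \ref{ando}, applied to the interior of $V$, gives a homotopy $(A_\tau,B_\tau)$ rel $C$ to the $2$-jet of a fold map, again denoted by $g$.

At a singular point of $A_\tau$, the vectors $v$ satisfying \eqref{positive} for $(A_\tau,B_\tau)$ form an open half-space. It depends continuously on the point and on $\tau$. A partition of unity therefore extends $v$ to a homotopy $v_\tau$ rel $C$ that satisfies \eqref{positive} outside $Y$. Then $(A_\tau,v_\tau)$ is a homotopy of epimorphisms, and all folds of $(g,v_1)$ outside $Y$ have index $0$. We proceed to Step 5.

\textit{Step 2. The fold locus for $d\geq2$.}
Choose a section $s$ of $\xi^*$ that is transverse to zero, equals $dt|_\xi$ near $\partial V$, vanishes on $Y$, and satisfies
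\begin{equation}\label{prescribed}
\nabla_{\iota a}s=-q(a,\cdot)
\end{equation}
along $Y$. These requirements are compatible by \eqref{derivative}. The manifold $Y$ is a union of components of $Z=s^{-1}(0)$. Near $\partial V$, the set $Z\setminus Y$ consists of folds of index $0$, so their Hessian extends to a positive definite form $q$ on $\xi|_{Z\setminus Y}$. Extend $\iota$ over $Z\setminus Y$, by the inclusion near $\partial V$, so that the affine condition \eqref{prescribed} holds. Then $(Z,\iota,q)$ is a formal fold.

Apply Lemma \ref{local}, and replace $\Phi|_V$ and $s$ by $\Phi R^{-1}$ and $sR^{-1}$. By \eqref{derivative} and \eqref{prescribed}, the sections $s$ and $dt|_\xi$ now vanish transversely along $Z$ with the same derivative. Interpolating near $Z$ creates no new zeros, so we may assume that $s=dt|_\xi$ near $Z\cup\partial V$. Extend $s$ to a section $\sigma$ of $(TV\oplus\R)^*$ that equals $dt$ near $Z\cup\partial V$. Then $\sigma$ is nowhere zero, and $(\Phi,\sigma)$ is an epimorphism onto $\R^{p+1}$ over $V\setminus Z$.

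\textit{Step 3. Removing the degree obstruction.}
Let $X$ be the complement in $V$ of a small open regular neighborhood of $Z\cup\partial V$. We want to deform $\sigma$ into $dt$ through nowhere zero sections over $X$, rel $\partial X$. The bundle has rank $m+1$ and the orientation character $w$ of $V$. So the only obstruction lies in $H^m(X,\partial X;\Z^w)\cong H_0(X;\Z)$. On each component $X_0$ it is the signed number of points at which the inward conormal $dt$ is a negative multiple of $\sigma$.

Identify a small neighborhood in $W$ of an interior point of $X_0$ with a half-space in $\R^{m+1}$. After a local homotopy, the epimorphism $(\Phi,\sigma)$ is constant there. Attach an unknotted handle of index $i\in\{1,2\}$ inside the opposite half-space, and extend $\Phi$ and $\sigma$ over it as constants. This replaces $X_0$ by $X_0\#(S^i\times S^{m-i})$, which is connected because $m\geq3$.

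Since $\sigma$ is constant, the obstruction changes by the degree of the Gauss map on the modified piece of the boundary. By Hopf's theorem, the Gauss map of the boundary of a compact domain in $\R^{m+1}$ has degree equal to the Euler characteristic of the domain. Comparing a ball with and without the handle, we see that the change is $(-1)^i$, up to a sign independent of $i$. Hence finitely many handles kill the obstruction on every component.

\textit{Step 4. Folding the complement of $Z$.}
Cover the homotopy from $\sigma$ to $dt$ by automorphisms rel $Z\cup\partial V$, and transport $\Phi$ along. Now $dt|_\xi$ vanishes only on $Z$. Writing $\Phi|_V=(A,v)$, this says that $A$ is onto over $V\setminus Z$. Theorem \ref{egm} applies to $V\setminus(Z\cup\partial V)$ because $m>p$. It extends $g$ from a neighborhood of $Z\cup\partial V$ to all of $V$, adding only double folds.

Choose $v'$ equal to $v$ near $Z\cup\partial V$, and equal to $\partial/\partial u$ near the annuli of the double folds, wherever $\mathcal R(dg)\neq dg$. We have homotopies of epimorphisms
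\[
(A,v)\simeq(\mathcal R(dg),v)\simeq(\mathcal R(dg),v')\simeq(dg,v').
\]
The last two are linear. The last one consists of epimorphisms because $\mathcal R(dg)-dg$ takes values in the span of $v'$. So $(g,v')$ is the required framed fold map.

\textit{Step 5. The interior.}
Let $(g,v)$ be the framed fold map from Step 1 or Step 4. The map $(x,t)\mapsto g(x)+tv(x)$ is a submersion near $V$. Near $\partial V$ it has the same $1$-jet along $V$ as $F_0$. Patching the two gives a map $F_1$ near $\partial W\cup\Sigma$ which equals $F_0$ near $M\cup\Sigma$, and satisfies $F_1|_V=g$ and $dF_1=\Phi$ along $V$. After a small deformation of $\Phi$, we have $\Phi=dF_1$ near $\partial W\cup\Sigma$.

Since $\dim W>p$, Theorem \ref{egm} applies to $W\setminus(\partial W\cup\Sigma)$ and yields $F$. Double folds and boundary folds of index $0$ do not contribute to $\alpha,\beta_1,\dots,\beta_d$. Together with the observation after Lemma \ref{local}, this proves the last assertion.
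\end{proof}

\section{Proof of Theorem \ref{thm C}}\label{proof C}

\subsection{The isomorphism}
Put $E=MG/MT(d)$. By the relative Pontrjagin--Thom theorem \cite[Chapter II]{sto}, $\pi_n(E)$ is the bordism group of triples $(M,\xi,\psi)$. Here $M$ is a compact $n$-manifold, $\xi$ is a $G(d)$-bundle on $\partial M$, and $\psi$ is a stable isomorphism $TM|_{\partial M}\cong\xi\oplus\R^k$, which preserves orientations if $G=SO$. An admissible map defines such a triple with $\xi=\ker df|_{\partial M}$, and an admissible cobordism defines a bordism. We obtain a homomorphism $\kappa\colon\mathcal C^G_{n,k}\to\pi_n(E)$.

Let $(M,\xi,\psi)$ be given. The pair $(O,O(n))$ is $(n-1)$-connected, so $\psi$ is homotopic to an unstable isomorphism. By Theorem \ref{hirsch}(b), the resulting epimorphism $TM|_{\partial M}\to\R^k$ is homotopic to the differential of a submersion defined near $\partial M$. Any extension $f$ of this germ over $M$ satisfies $\kappa[f]=[M,\xi,\psi]$. So $\kappa$ is onto.

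Suppose that $\kappa[f]=0$. Then there is a manifold $W$ with $\partial W=M\cup V$, and a stable isomorphism $TW|_V\cong\xi\oplus\R^{k+1}$ which near $\partial V$ is induced by $d(f\times\id)$. Since $(O,O(n+1))$ is $n$-connected and $\dim V=n$, this isomorphism can be destabilized rel $\partial V$. Theorem \ref{hirsch}(b) gives a submersion near $V$ that equals $f\times\id$ near $\partial V$. Together with $f\times\id$ near $M$, its germ extends to a map $W\to\R^{k+1}$, which is an admissible nullcobordism. So $\kappa$ is injective.

\subsection{The homotopy groups}
The remaining calculation uses standard methods. Low-dimensional homotopy groups of the spectra $MT(d')/MT(d)$ were computed by B\"okstedt, Dupont and Svane \cite{bds} for the vector field problem, and the calculation overlaps with theirs. We give a direct argument valid for every $d\geq1$.

The spectrum $E$ is $d$-connected and of finite type, so its homotopy groups are finitely generated. By the Thom isomorphism, its cohomology is that of $(BG,BG(d))$ with coefficients twisted by $w_1$. Take coefficients in $\Z[\frac12]$. Then $H^*(BSO)$ is polynomial on the Pontrjagin classes $p_i$. The ring $H^*(BSO(d))$ is a free module over $\Z[\frac12][p_1,\dots,p_r]$. It has basis $1$ for odd $d$, and basis $1,e$ for even $d$, where $e$ is the Euler class. Hence for $G=SO$, the module $H^*(E;\Z[\frac12])$ is free on
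\begin{itemize}
\item the monomials in the $p_i$ that involve some $i>r$, and
\item if $d$ is even, the coboundaries of the classes $e\,p_1^{i_1}\cdots p_r^{i_r}$.
\end{itemize}
For $G=O$ we take the part on which reversal of orientation acts by $-1$, which leaves the second family. Counting generators of degree $n$ proves (a). We also see that $H_*(E;\Z)$ has no odd torsion, that $H_{d+2}(E;\Z)$ is finite, and that $H_{d+1}(E;\Z)$ has rank $1$ for even $d$ and rank $0$ for odd $d$.

Modulo $2$, the cohomology of $E$ is the ideal $(w_{d+1},w_{d+2},\dots)\subset H^*(BG;\Z/2)$ times the Thom class $U$, where $Sq^1U=w_1U$ and $Sq^2U=(w_2+w_1^2)U$. Degree $d+1$ is spanned by $a=w_{d+1}U$. Degree $d+2$ is spanned by $b=w_{d+2}U$ and $w_1a$, where $w_1=0$ if $G=SO$. The Wu formula gives
\begin{align*}
Sq^1a&=d\cdot b,& Sq^1b&=(d+1)\,w_{d+3}U,\\
Sq^1(w_1a)&=w_1^2a+d\cdot w_1b,& Sq^2a&=w_1b+\tbinom d2w_{d+3}U.
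\end{align*}
The first three formulas determine the integral homology in low degrees:
\[
\begin{array}{c|ccc}
&H_{d+1}(E)&H_{d+2}(E),\ G=O&H_{d+2}(E),\ G=SO\\ \hline
d\text{ even}&\Z&(\Z/2)^2&\Z/2\\
d\text{ odd}&\Z/2&\Z/2&0
\end{array}
\]
The Hurewicz theorem now gives the case $k=1$ of (b). For $k=2$ we use Whitehead's exact sequence
\[
H_{d+3}(E;\Z)\xrightarrow{\langle Sq^2a,\,\cdot\,\rangle}\Z/2\longrightarrow\pi_{d+2}(E)\longrightarrow H_{d+2}(E;\Z)\longrightarrow0.
\]
If $Sq^1Sq^2a\neq0$, then the first map is nonzero on some Bockstein, and so $\pi_{d+2}(E)\cong H_{d+2}(E;\Z)$. This happens for $G=O$, where $Sq^1Sq^2a$ contains the monomial $w_1^2b$. It also happens for $G=SO$ and $d\equiv3\pmod4$, where $Sq^1Sq^2a=w_{d+4}U$. For $G=SO$ and $d\equiv1\pmod 4$, we have $Sq^2a=0$, and hence $\pi_{d+2}(E)\cong\Z/2$.

There remains $G=SO$ with $d$ even, where $Sq^2a=\binom d2Sq^1b$. A minimal cell structure on $E$ has $(d+2)$-skeleton $S^{d+1}\vee S^{d+2}$. Each $(d+3)$-cell is attached by an element $(\epsilon\eta,2l)\in\Z/2\oplus\Z$, where $\eta$ is the Hopf map, and the integers $l$ generate $\Z$. On this cell $Sq^2a$ takes the value $\epsilon$, and $Sq^1b$ takes the value $l\bmod2$. Therefore
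\[
\pi_{d+2}(E)\cong(\Z/2\oplus\Z)\big/\bigl\langle\bigl(\tbinom d2,2\bigr)\bigr\rangle,
\]
which is $(\Z/2)^2$ for $d\equiv0$ and $\Z/4$ for $d\equiv2\pmod4$. As $n=d+2$, this completes the proof of Theorem \ref{thm C}.

\begin{remark}[invariants of maps into the plane]
The proof shows that $\mathcal C^O_{n,2}$ is detected by the relative characteristic numbers $w_1w_{n-1}$ and $w_n$, of which the second vanishes for odd $n$. Let $f\colon M\to\R^2$ be generic. The relative class $w_{n-1}$ is dual to $S(f)$, so the first number counts modulo $2$ the circles of $S(f)$ that reverse the orientation of $M$. The second counts the critical points of $\ell\circ f$ for a generic linear form $\ell$. These points and the cusps of $f$ are the critical points of $\ell\circ f|_{S(f)}$, whose number is even. So the second number is the parity of the number of interior cusps.
\end{remark}

\section{Proof of Theorem \ref{thm F}}\label{proof F}

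\subsection{Injectivity}
Suppose that $\alpha(f)=0$ and $\beta_\lambda(f)=0$ for all $\lambda\geq1$. Let $F_0\colon W_0\to\R^{k+1}$ be the nullcobordism of Lemma \ref{excision}. After rescaling, $F_0=f\times\id$ on a collar $M\times[0,3]$.

Let $T\subset\partial M$ be the set of boundary folds of positive index, with kernel bundle $K$ and Hessian $q$. Since $K$ is a complement of the tangent bundle of $T$ in that of $\partial M$, there is a tubular neighborhood $D(K|_T)\subset\partial M$ with fibers tangent to $K$. By assumption, $T$ bounds a compact stably framed $k$-manifold $Y_0$ over which $(K,q)$ extends, with its orientation if $G=SO$. Let $H$ be the disk bundle of $K$ over $Y_0$, a manifold of dimension $n$. We form
\[
W=W_0\cup_{D(K|_T)\times[1,2]}\bigl(H\times[1,2]\bigr),
\]
round the new corners, and write $\partial W=M\cup V$.

Along $T\times[1,2]$, the differential $dF_0$ vanishes on $K$ and induces an isomorphism $T(Y_0\times[1,2])\to\R^{k+1}$. The outward direction of $Y_0$ is the inward direction of $M$, so this isomorphism is the stabilized framing of $T$. It therefore extends stably over $Y_0\times[1,2]$. It also extends unstably, because $\dim Y_0=k$ and $(O,O(k+1))$ is $k$-connected. This gives an epimorphism with kernel $K$ along $Y_0\times[1,2]$. Since $H$ deformation retracts onto $D(K|_T)\cup Y_0$, we obtain an extension of $dF_0$ to an epimorphism $\Phi$ on $W\setminus S(F_0)$. If $G=SO$, then $\Phi$ and the orientation of $K$ extend the orientation of $W_0$ to $W$.

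Now consider
\[
Y=(T\times[0,1])\cup(Y_0\times\{1\})\subset V.
\]
It has the tubular neighborhood $(D(K|_T)\times[0,1])\cup(H\times\{1\})$ in $V$. Thus both its normal bundle and $\ker\Phi|_Y$ are identified with $K$. With the form $q$, this makes $Y$ a formal fold as in condition (iii) of Proposition \ref{realization}. That proposition, with $p=k+1$, gives a fold cobordism from $f$ to the empty map.

\subsection{Surjectivity}
First let $k\geq2$. Represent a given value of $\alpha$ by a fold datum, and let $F_0$ be its model on a disk bundle $W_1$.

Represent the given values of $\beta_1,\dots,\beta_d$ by a closed stably framed $(k-1)$-manifold $Y$, with a $G(d)$-bundle $K$ and a form $q$ of the appropriate index on each component. The stable framing comes from an isomorphism $TY\oplus\R\cong\R^k$. By Theorem \ref{hirsch}(a), we may take this to be $(dj,v)$ for an immersion $j$. On the disk bundle $W_2=D(K\oplus\R)$ of small radius $\varepsilon$, the map $(z,x,t)\mapsto j(z)+tv(z)$ is a submersion with kernel $K$. Embed $Y$ in $\partial W_2$ by $z\mapsto(z,0,-\varepsilon)$. Along $Y$, the bundle $K$ is tangent to $\partial W_2$ and complementary to $TY$. So $Y$, the inclusion of $K$, and $q$ form a formal fold, with the given framing up to homotopy.

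Apply Proposition \ref{realization} with $p=k$, $M=\emptyset$ and $W=W_1\sqcup W_2$, where $\Phi$ is the differential of these two maps. We obtain an admissible fold map with the given invariants.

Now let $k=1$. For $2\lambda<n$, the $\lambda$-th summand of the target of $\alpha$ is $\Z$, and the invariant is $c_\lambda-c_{n-\lambda}$. For $2\lambda=n$, the group $\Gamma_\lambda$ contains an element with $\epsilon=-1$: interchange the two factors of $\R^\lambda\times\R^\lambda$, and compose with a reflection if necessary. So this summand is $\Z/2$, and the invariant is $c_\lambda\bmod2$. Morse functions on the disk with a single interior critical point therefore realize generators for the target of $\alpha$.

A boundary birth with sign $+$ and indices $\lambda-1,\lambda$ (see Section \ref{births}) preserves $\alpha$, and adds one to $\beta_{\lambda-1}$ and $\beta_\lambda$. For $\lambda=1,\dots,d$, these changes of $(\beta_1,\dots,\beta_d)$ form a basis of $\Z^d$. This completes the proof of Theorem \ref{thm F}.

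\section{Proof of Theorem \ref{thm cusps}}\label{proof cusps}

Subtracting the equalities \eqref{morse} for $f$ and $-f$ gives
\begin{equation}\label{relation}
\sum_{\lambda=0}^{n-1}(-1)^\lambda\beta_\lambda(f)=\bigl((-1)^n-1\bigr)I(f).
\end{equation}

\begin{lemma}\label{complete}
Morse functions with the same values of $\bar I$, $x$ and $y$ are fold cobordant.
\end{lemma}

\begin{proof}
The $x_j$ determine $c_\lambda-c_{n-\lambda}$ for $\lambda<\lfloor n/2\rfloor$. The one remaining component of $\alpha$ is then determined by $\bar I$. Indeed, $I=\sum_{2\lambda<n}(-1)^\lambda(c_\lambda-c_{n-\lambda})$ for odd $n$, and $I\equiv c_{n/2}+\sum_{2\lambda<n}(c_\lambda-c_{n-\lambda})\pmod2$ for even $n$. The $y_j$ determine $\beta_0,\dots,\beta_{n-2}$, and then \eqref{relation} determines $\beta_{n-1}$. Now apply Theorem \ref{thm F}.
\end{proof}

Let $e_0,e_1,\dots$ be the standard basis vectors, and put $r_j=e_j+e_{j+1}$.

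\begin{lemma}\label{count}
Let $F$ be a cusp cobordism from $f_0$ to $f_1$. The vectors $(\beta_\lambda)_{0\leq\lambda<n}$ of $f_0$ and $f_1$ differ by a sum of terms $\pm r_j$, one for each cusp of $F|_V$. Their vectors $(c_\lambda-c_{n-\lambda})_{0\leq\lambda\leq n}$ differ by a sum of terms $\pm(r_j-r_{n-1-j})$, one for each cusp of $F$.
\end{lemma}

\begin{proof}
The inward derivative $v$ of $F$ orients the cokernel of $d(F|_V)$ along all of $S(F|_V)$, including the cusps. Orient each fold arc so that the tangent vector of its image, followed by $v$, is a positive basis of $\R^2$. Consider the normal form $(u,z,x)\mapsto(u,z^3+uz+Q(x))$ of a cusp. The two branches have consecutive indices $j,j+1$ with respect to $v$. Both lie over $u<0$, so they are both oriented towards the cusp, or both away from it. The signed number of endpoints of the arcs of index $\lambda$ is zero. The endpoints on $\partial V$ contribute $\beta_\lambda(f_1)-\beta_\lambda(f_0)$, up to a universal sign. This proves the first claim.

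For the second, apply the same argument to the double cover of $S(F)$ formed by the orientations of the cokernel of $dF$. A critical point of Morse index $\lambda$ lifts to two points of opposite signs, with indices $\lambda$ and $n-\lambda$. A cusp lifts to two cusps of opposite signs, with indices $j,j+1$ and $n-1-j,n-j$.
\end{proof}

Adding $r_j$ to a vector $(a_\lambda)$ changes $\sum_{\lambda\leq i}(-1)^{i-\lambda}a_\lambda$ by $1$ if $i=j$, and leaves it unchanged otherwise. Also, at most one of $j$ and $n-1-j$ is less than $\lfloor n/2\rfloor$. So in Lemma \ref{count}, each boundary cusp changes exactly one $y_i$ by $\pm1$, and each interior cusp changes at most one $x_i$ by $\pm1$. This proves both lower bounds.

For odd $n$, Lemma \ref{count} and \eqref{relation} show that $I(f_0)=I(f_1)$. For even $n$, the set $S(f_0)\sqcup S(f_1)$ bounds the compact $1$-manifold $S(F)$, so $I(f_0)\equiv I(f_1)\pmod2$. Thus $\bar I$ is an invariant of cusp cobordism.

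Conversely, suppose that $\bar I(f_0)=\bar I(f_1)$. A linear function on a disk has $\bar I=0$, $x=0$ and $y=0$. By Lemma \ref{complete} we can add it to $f_0$ through a fold cobordism, and so assume that $\partial M_0\neq\emptyset$. The births of Section \ref{births} act as follows, and fix all other entries of $(\bar I,x,y)$.
\begin{itemize}
\item For $j<\lfloor n/2\rfloor$, an interior birth with indices $j,j+1$ raises $x_j$ by one. One with indices $n-1-j,n-j$ lowers $x_j$ by one.
\item A boundary birth with sign $+$ and Morse indices $j,j+1$ raises $y_j$ by one. One with sign $-$ and Morse indices $n-2-j,n-1-j$ lowers $y_j$ by one.
\end{itemize}
Hence $\sum_j|x_j(f_0)-x_j(f_1)|$ interior births and $\sum_j|y_j(f_0)-y_j(f_1)|$ boundary births turn $f_0$ into a function with the same invariants as $f_1$. Lemma \ref{complete} joins this function to $f_1$ without further cusps. The composite cobordism attains both bounds.

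Finally, $(\bar I,x,y)$ is well defined on $\mathcal F^G_{n,1}$ by the above, and injective by Lemma \ref{complete}. It is surjective because a disk with a single interior minimum has $I=1$, and births change $x$ and $y$ arbitrarily. This completes the proof of Theorem \ref{thm cusps}.

\begin{thebibliography}{99}

\bibitem{ando1} Y. Ando, \emph{Existence theorems of fold-maps}, Japan. J. Math. \textbf{30} (2004), 29--73.

\bibitem{ando2} Y. Ando, \emph{A homotopy principle for maps with prescribed Thom--Boardman singularities}, Trans. Amer. Math. Soc. \textbf{359} (2007), 489--515; arXiv:math/0309204.

\bibitem{bds} M. B\"okstedt, J. Dupont and A. M. Svane, \emph{Cobordism obstructions to independent vector fields}, Q. J. Math. \textbf{66} (2015), 13--61.

\bibitem{egm} Y. Eliashberg, S. Galatius and N. Mishachev, \emph{Madsen--Weiss for geometrically minded topologists}, Geom. Topol. \textbf{15} (2011), 411--472; see Theorem 2.3 of arXiv:0907.4226.

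\bibitem{em} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{hir} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{ike} K. Ikegami, \emph{Cobordism group of Morse functions on manifolds}, Hiroshima Math. J. \textbf{34} (2004), 211--230.

\bibitem{kal1} B. Kalm\'ar, \emph{Cobordism invariants of fold maps}, arXiv:0709.0350.

\bibitem{kal2} B. Kalm\'ar, \emph{Cobordism of fold maps, stably framed manifolds and immersions}, arXiv:0803.1666.

\bibitem{kos} U. Koschorke, \emph{Vector fields and other vector bundle morphisms: a singularity approach}, Lecture Notes in Math. 847, Springer, 1981.

\bibitem{ms} M. Morse and G. B. van Schaack, \emph{The critical point theory under general boundary conditions}, Ann. of Math. \textbf{35} (1934), 545--571.

\bibitem{phi} A. Phillips, \emph{Submersions of open manifolds}, Topology \textbf{6} (1967), 171--206.

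\bibitem{sad1} R. Sadykov, \emph{Bordism groups of solutions to differential relations}, arXiv:math/0608460.

\bibitem{sad2} R. Sadykov, \emph{Fold maps, framed immersions and smooth structures}, arXiv:0803.3780.

\bibitem{sy1} O. Saeki and T. Yamamoto, \emph{Singular fibers of stable maps of $3$-manifolds with boundary into surfaces and their applications}, Algebr. Geom. Topol. \textbf{16} (2016), 1379--1402.

\bibitem{sy2} O. Saeki and T. Yamamoto, \emph{Cobordism group of Morse functions on surfaces with boundary}, Contemp. Math. \textbf{675} (2016), 279--297.

\bibitem{sto} R. E. Stong, \emph{Notes on cobordism theory}, Princeton Univ. Press, 1968.

\bibitem{wel} R. Wells, \emph{Cobordism groups of immersions}, Topology \textbf{5} (1966), 281--294.

\bibitem{wra} D. J. Wrazidlo, \emph{Cusp cobordism group of Morse functions}, arXiv:1905.05712.

\bibitem{wra2} D. J. Wrazidlo, \emph{Cutting and pasting of Morse functions}, RIMS K\^oky\^uroku \textbf{2140}.

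\bibitem{wra3} D. J. Wrazidlo, \emph{Cobordism theory of Morse functions and applications}, Topology Symposium, Mathematical Society of Japan, 2020.

\bibitem{yam} T. Yamamoto, \emph{Fold cobordism groups of Morse functions on surfaces with boundary}, preprint, as cited in \cite{wra}.

\end{thebibliography}

\end{document}
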